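# Closed-form carbon-dioxide-like Skyrmion and its bond-closing transition in spin-orbit-coupled atomic-molecular Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Simulations of rotating atomic-molecular Bose-Einstein condensates (BECs) with spin-orbit coupling (SOC) show a carbon-dioxide-like Skyrmion: one atomic Skyrmion between two molecular half-Skyrmions. We prove that this object is a local energy minimum of the five-component Gross-Pitaevskii model, and that it is the ground state when the Raman coupling is weak. The proof applies near critical rotation and near the molecular threshold, at weak conversion and SOC. There we obtain all five wave functions in closed form, with a bond length fixed by one explicit cubic equation. We also find a sharp transition at which the half-Skyrmions meet and leave a smooth molecular Skyrmion. For the molecular interaction ratios used in the simulations, SOC aligns the bond with the Raman beams, shortens it, and closes it at an explicit critical strength.**

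Coherent conversion ties the phase of a molecular BEC to twice the phase of the atoms. An atomic vortex therefore binds two molecular vortices [1,2]. Liu, Juzeliūnas and Liu [3] added Raman-induced SOC to two atomic and three molecular spin states and found a spin-textured version of this bound state. They named it the carbon-dioxide-like Skyrmion. Their evidence is numerical, and their analytic expressions are approximations matched to the computed textures.

The journal version [4] adds chains of these objects. Recent numerical work treats solitons with SOC acting on the atoms alone [5,6]. Half-charged textures with a singular spin core have been predicted [7] and observed [8] in atomic spin-1 gases. The closest analytic results concern atoms alone in the lowest Landau level (LLL): the two-orbital states of binary mixtures [9,10] and the minimality of the scalar vortex [11]. We know of no existence proof, derived profile or formation criterion for the composite of ref. [3].

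Here, we supply all three. The mechanism is that one molecular mode, with no angular momentum, becomes soft in the presence of an atomic Skyrmion. We derive the energy of this mode with explicit coefficients. The half-Skyrmions exist exactly when its amplitude exceeds a threshold.

## Results

### The atomic-molecular BECs near critical rotation.

We use the model of ref. [3] in two dimensions, with equal atomic scattering lengths. The units are $\hbar=M_A=\omega=1$, and $M_M=2$. At chemical potential $\mu$ and rotation frequency $\Omega$, the energy is

$$
\begin{aligned}
G={}&\langle\psi,(h_A-\mu)\psi\rangle+\langle\phi,(h_M-2\mu)\phi\rangle\\
&+\int\Big[\tfrac{g_A}{2}n^2+g_{AM}n\rho+\tfrac{g_n}{2}\rho^2+\tfrac{g_s}{2}|\mathbf S|^2+\sqrt2\,\chi\,{\rm Re}\,\phi^\dagger(\psi\otimes\psi)\Big],
\end{aligned}\tag{1}
$$

$$
h_A=-\tfrac12\nabla^2+\tfrac12r^2-\Omega L_z+\lambda\sigma_zp_x+\Omega_A\sigma_x,
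$$

$$
h_M=-\tfrac14\nabla^2+r^2-\Omega L_z+\lambda F_zp_x+\lambda^2F_z^2+2\Omega_AF_x+\varepsilon .
$$

Here $n=|\psi|^2$, $\rho=|\phi|^2$ and $\mathbf S=\phi^\dagger\mathbf F\phi$. The parameters $\lambda,\Omega_A,\chi,\varepsilon$ are the SOC, Raman coupling, conversion and detuning.

We use the Raman basis $e_0=(|{\uparrow}\rangle-|{\downarrow}\rangle)/\sqrt2$, $e_1=i(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$, and its normalized symmetric products $f_0,f_1,f_2$. In this basis $\psi=(u,w)$, $\phi=(v_0,v_1,v_2)$ and $\psi\otimes\psi=(u^2,\sqrt2uw,w^2)$. In the rotated axes $(S_1,S_2,S_3)=(S_y,-S_z,-S_x)$, the molecular spin is

$$
S_1+iS_2=\sqrt2(\bar v_0v_1+\bar v_1v_2),\qquad S_3=|v_0|^2-|v_2|^2 .
$$

The atomic spin has components $2\bar uw$ and $|u|^2-|w|^2$. A *polar point* is a point where $\phi\ne0$ but $\mathbf S=0$. Such points are the singular cores of the half-Skyrmions.

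Put $(g,g',g'')=(g_{AM},g_n,g_s)/g_A$, with $g_A>0$, and write

$$
\begin{gathered}
\Omega=1-\nu,\qquad 2\Omega_A=\nu\Delta,\qquad \mu=1-\Omega_A+\nu m,\\
\chi=\kappa\sqrt{2g_A\nu},\qquad \lambda=\nu\kappa^2\Lambda,\qquad \varepsilon=\varepsilon_{\rm th}+\nu\kappa^2\delta .
\end{gathered}\tag{2}
$$

The molecular threshold is $\varepsilon_{\rm th}=1+\nu[2m-g(4A+12B)/9]$, where

$$
A=2(m+\Delta-2),\qquad B=2(1-\Delta).
$$

We fix any real $\delta$ and assume

$$
3<m<4,\quad 0<\Delta<1,\quad 0\le g\le1,\quad g^2<g',\quad g''\ge0,\quad \Lambda\ge0. \tag{3}
$$

These conditions include the ratios $(g,g',g'')=(\tfrac12,2,0.03)$ of ref. [3]. They imply $0<B<2<A$ and $4<A+B<6$.

We measure $\psi$ and $-\phi$ in units of $\sqrt{2\pi\nu/g_A}$. "In the limit" means that $\kappa$ is sufficiently small and, given $\kappa$, that $\nu$ is sufficiently small.

### A carbon-dioxide-like Skyrmion in closed form.

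The shape of the solution depends on the positive constants

$$
E_1=1-\tfrac{4g}{27}(3B-A),\qquad E_2=2-\tfrac{4g}{27}(5B-A),
$$

$$
a=\sqrt{B/A},\qquad b=\frac{aE_2}{E_1+\Delta},\qquad c=\frac{a^2E_2}{2\Delta},\qquad p_0=\frac{B}{2\Delta}.
$$

The soft mode has a complex amplitude $t$ and the energy

$$
\mathcal W(t)=(\delta-\delta_0+\tau\Lambda)|t|^2+U|t|^4+\Lambda h\sqrt{AB}\,{\rm Re}\,t. \tag{4}
$$

Its coefficients are

$$
U=g'+g''-\tfrac{80}{81}g^2>0,\qquad \tau=\tfrac{4g}{9}\Big(\frac2a-a\Big),
$$

$$
h=\frac1{E_1+\Delta}-\frac{16gA}{27E_2}\,\frac{16-A-3B}{64-4A-28B+3B^2}.
$$

The constant $\delta_0$ is independent of $\delta$ and $\Lambda$ and is given in Eq. (17). All minimizers of $\mathcal W$ have the same modulus $T$, the largest non-negative root of

$$
4UT^3+2(\delta-\delta_0+\tau\Lambda)T=\Lambda|h|\sqrt{AB}. \tag{5}
$$

**Theorem 1.** *Assume (3). In the limit, the following statements hold.*

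*(i) The minimizers of $G$ over the neighbourhood $\mathcal N$ defined in Methods exist and lie in its interior. They are therefore stationary states and local minima. There is a $\Delta_0>0$, depending on $m$ and the interaction ratios, such that for $\Delta<\Delta_0$ they are exactly the global minimizers.*

*(ii) On any fixed disc, every such minimizer is arbitrarily close in $C^1$ to*

$$
\psi=\sqrt{\frac A\pi}\begin{pmatrix}z\\a\end{pmatrix}e^{-|z|^2/2},\qquad
\frac\phi\kappa=\sqrt{\frac2\pi}\,\frac A{E_2}\begin{pmatrix}z^2-\gamma\\ \sqrt2\,bz\\ c\end{pmatrix}e^{-|z|^2}. \tag{6}
$$

*Here $z=x+iy$, $\gamma=-tE_2/A$, and $t$ minimizes (4). The statement holds up to a global phase and, if $\Lambda=0$, a spin rotation about the $x$ axis.*

*(iii) Define*

$$
\delta_*=\delta_0-2Up_0^2,\qquad \Gamma=\Delta|h|/a-\tau .
$$

*If $\delta<\delta_*+\Gamma\Lambda$, any fixed disc of radius greater than $d$ contains exactly two polar points. They lie on opposite sides of the atomic Skyrmion, at a distance tending to*

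$$
d=\sqrt{|\gamma|-c}=\sqrt{(E_2/A)(T-p_0)}. \tag{7}
$$

*If $\delta>\delta_*+\Gamma\Lambda$, there is no polar point in any fixed disc.*

Equation (6) also gives the vortex cluster reported in ref. [3]. For $\gamma>c$, the zeros of the laboratory spin components are as follows.

| Component | Vortex positions |
|---|---|
| atoms, $\uparrow$ | $-ia$ |
| atoms, $\downarrow$ | $+ia$ |
| molecules, $m_F=+1$ | $-ib\pm\sqrt{\gamma+c-b^2}$ |
| molecules, $m_F=0$ | $\pm d$ |
| molecules, $m_F=-1$ | $+ib\pm\sqrt{\gamma+c-b^2}$ |

There are two atomic and six molecular vortices. Each polar point coincides with an $m_F=0$ vortex and is flanked by one vortex of each of the components $m_F=\pm1$.

### The charges of the Skyrmion and the half-Skyrmions.

Let $\mathbf s$ be the unit spin vector of either species, and let

$$
Q=\frac1{4\pi}\int\mathbf s\cdot(\partial_x\mathbf s\times\partial_y\mathbf s)\,dx\,dy .
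$$

Small discs around polar points are removed and then shrunk to zero.

The next statement is the Mermin-Ho relation [12] continued through polar points. The underlying geometry is known from polarization optics [13,14], and a related pairing of charges occurs in spin-1 magnets [15]. We prove the form that we need, which holds at all parameter values.

**Theorem 2.** *Let $\psi$ and $\phi$ be smooth and nonzero on a closed topological disc $\mathcal D$ with piecewise smooth boundary. Suppose that there are finitely many polar points and that $s_3>0$ on $\partial\mathcal D$ for both species. Then*

$$
Q^A={\rm wn}(u)+I[\mathbf s^A],\qquad Q^M=\tfrac12{\rm wn}(v_0)+I[\mathbf s^M], \tag{8}
$$

*where ${\rm wn}$ is the winding number on $\partial\mathcal D$ and*

$$
I[\mathbf s]=\frac1{4\pi}\oint\frac{s_1ds_2-s_2ds_1}{1+s_3}.
$$

*If $d\mathbf S$ has rank two at each polar point, the number of polar points has the parity of ${\rm wn}(v_0)$.*

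Phase locking on the boundary gives ${\rm wn}(v_0)=2\,{\rm wn}(u)$. Topology then requires an even number of such polar points, but it allows that number to be zero. Theorem 1 decides between zero and two.

Apply Eq. (8) to the profile (6) on a disc of radius $R$. The boundary terms are $O(R^{-2})$, so both species have total charge $1$ in the plane.

For $\gamma>c$ we can also use the two half-discs $\pm x>0$. On their common diameter $s_3^M>0$ and $s_1^M=0$, so the diameter contributes nothing to $I$. Each half-disc contains one zero of $v_0$. Hence **each half-plane carries molecular charge exactly $1/2$**.

By Eq. (8) and $C^1$ convergence, the charges of the actual minimizers on these discs and half-discs tend to those of the profile. Reversing the rotation gives the signs $-1$ and $-1/2$ quoted in ref. [3].

### The effect of spin-orbit coupling on the bond.

At $\Lambda=0$ the composite exists for $\delta<\delta_*$, and its bond direction is chosen spontaneously. SOC then acts in two ways. It drives the soft mode through $h$, and it shifts the mode's energy through $\tau$.

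For $g=\tfrac12$, we prove in Methods that $h>0$ and $\Gamma<0$ throughout the range (3). Any $\Lambda>0$ therefore makes $\gamma$ positive and puts the bond along the $x$ axis.

In the carbon-dioxide phase, $T>p_0$ and $\Gamma<0$ give $h\sqrt{AB}<2\tau T$. Differentiating Eq. (5) then shows that $T$ decreases with $\Lambda$. The bond shortens monotonically and closes at

$$
\Lambda_c=\frac{\delta_*-\delta}{|\Gamma|},\qquad d\propto(\Lambda_c-\Lambda)^{1/2}\ \text{ as }\ \Lambda\uparrow\Lambda_c . \tag{9}
$$

Beyond $\Lambda_c$ the molecules form one smooth Skyrmion. This gives a quantitative counterpart to the loss of half-Skyrmions at strong SOC seen in ref. [3].

The effect reverses when atoms and molecules do not repel. For $g=0$ we have $\Gamma>0$, and SOC creates the half-Skyrmions.

### The effect of atom-molecule conversion on the bond.

Since $\nu\kappa^2=\chi^2/(2g_A)$, the formation criterion in the original parameters is

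$$
\varepsilon-\varepsilon_{\rm th}<\frac{\delta_*}{2g_A}\chi^2+\Gamma\lambda, \tag{10}
$$

up to corrections negligible compared with $\chi^2/g_A$ in the limit.

Conversion supplies the molecular vorticity. When $\delta_*<0$, it also closes the bond above a critical strength.

For example, take $m=7/2$, $\Delta=1/2$ and the ratios of ref. [3]. The formulas give $a=1/2$, $b=52/85$, $c=13/27$, $\delta_*\approx-16.7$ and $\Gamma\approx-0.383$.

## Discussion

The transition can be read from the $m_F=0$ component alone, whose polynomial factor is $z^2-\gamma+c$. For $h>0$, its two vortices lie on the $x$ axis in the carbon-dioxide phase. They meet at the transition and then separate along the $y$ axis. An image of this component thus identifies the phase and measures $d$.

Theorem 1 has several limitations:

- It is asymptotic. We give no numerical bounds on $\nu$, $\kappa$ or $\Delta_0$.
- The molecular fraction is of order $\kappa^2$, although the bond and the cores have finite size in oscillator units.
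- For $\Delta\ge\Delta_0$ we prove local minimality only.
- It concerns one composite. It does not cover the chains, the slower rotation or the 5% atomic interaction asymmetry in the simulations of ref. [3].

In summary, the carbon-dioxide-like Skyrmion is a rigorous energy minimum of the model in which it was proposed. In the regime studied here, Eqs. (5)-(7) and (10) determine its wave function, bond length and phase boundary.

## Methods

### Reduction to the lowest Landau level.

Write $(f,f')=2\pi\int ff'$ for densities, and $\Phi(\psi)=\sqrt{2\pi}\,\psi\otimes\psi$. Let $j$ be the Raman index. Let $N_c$ and $k$ be the cyclotron and guiding-centre number operators.

For either species, the rotating oscillator Hamiltonian equals $1+(2-\nu)N_c+\nu k$. Dividing $G$ by $2\pi\nu^2/g_A$ gives

$$
\mathcal G_\nu=(2/\nu-1)\langle N_c\rangle+\nu\kappa^4\Lambda^2\langle\phi,F_z^2\phi\rangle+\mathcal G,
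$$

$$
\mathcal G=\mathcal G_0+\kappa^2\delta\|\phi\|^2+\kappa^2\Lambda\big(\langle\psi,\Sigma\psi\rangle+\langle\phi,\Sigma\phi\rangle\big)-2\kappa\,{\rm Re}\langle\phi,\Phi(\psi)\rangle,
$$

$$
\begin{aligned}
\mathcal G_0={}&\langle\psi,(k+j\Delta-m)\psi\rangle+\langle\phi,(k+j\Delta-gV_0)\phi\rangle\\
&+\tfrac12(n,n)+g(n,\rho)+\tfrac{g'}2(\rho,\rho)+\tfrac{g''}2(\mathbf S,\mathbf S).
\end{aligned}
$$

Here $V_0=(4A+12B)/9$, and $\Sigma$ is $\sigma_zp_x$ for atoms and $F_zp_x$ for molecules. The symbol $\|\cdot\|$ denotes the $L^2$ norm, and $\|\cdot\|_1^2=\langle1+N_c+k\rangle$.

The atomic and molecular LLL orbitals are

$$
\alpha_k=\frac{z^ke^{-|z|^2/2}}{\sqrt{\pi k!}},\qquad \beta_k(z)=\sqrt2\,\alpha_k(\sqrt2z).
$$

For both species, the nonzero LLL matrix elements of $\Sigma$ are

$$
\langle k+1,j+1|\Sigma|k,j\rangle=\tfrac12\sqrt{k+1},\qquad \langle k-1,j+1|\Sigma|k,j\rangle=-\tfrac12\sqrt k,
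$$

and their transposes.

Let $\mathbb T$ be the torus of states $(u_1\alpha_1,w_0\alpha_0)$ with $|u_1|^2=A$ and $|w_0|^2=B$. We define $\mathcal N$ as the closed $L^2$ neighbourhood of $\mathbb T\times\{0\}$ of radius $r_0$. This radius is small but independent of $\kappa$ and $\nu$.

Young's inequality bounds the SOC and conversion terms by small multiples of the kinetic and quartic terms, plus a multiple of the mass. The mass is controlled by the pointwise bound

$$
Cn-\epsilon r^2n-\epsilon n^2\le(C-\epsilon r^2)_+^2/(4\epsilon),
$$

and likewise for $\rho$. Thus, for $\nu\le\frac12$ and bounded $\kappa$,

$$
\mathcal G_\nu\ge\nu^{-1}\langle N_c\rangle+c_0(\|\psi\|_1^2+\|\phi\|_1^2)-C. \tag{11}
$$

Here and below $c_0$ and $C$ denote positive constants.

The energy space embeds compactly in $L^2\cap L^4$. Minimizers therefore exist, both globally and in $\mathcal N$. As $\nu\to0$, Eq. (11) puts their subsequential limits in the LLL. Weak lower semicontinuity and comparison with LLL trial states show that these limits minimize $\mathcal G$ in the corresponding LLL set.

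We show below that the LLL minimizers lie in the interior of $\mathcal N$. The minimizers at small $\nu$ are then interior too, and satisfy the Gross-Pitaevskii equations. Elliptic regularity gives uniform local $H^3$ bounds, and hence local $C^1$ convergence.

It remains to study $\mathcal G$ in the LLL. There every $L^p$ norm with $p\ge2$, and every local $C^1$ norm, is bounded by a multiple of the $L^2$ norm.

### Local stability of the atomic Skyrmion.

Expand $u=\sum u_k\alpha_k$ and $w=\sum w_k\alpha_k$. Set

$$
n_*=A|\alpha_1|^2+B|\alpha_0|^2,\qquad \tilde n=n-n_*,\qquad \mathcal G_*=-\tfrac12(n_*,n_*).
$$

All overlaps below are Gaussian moments. Completing the square gives the exact identity

$$
\begin{gathered}
\mathcal G_0-\mathcal G_*=\mathcal I+\langle\phi,E\phi\rangle,\\
\mathcal I=\langle\psi,K\psi\rangle+\tfrac12(\tilde n,\tilde n)+g(\tilde n,\rho)+\tfrac{g'}2(\rho,\rho)+\tfrac{g''}2(\mathbf S,\mathbf S).
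\end{gathered}\tag{12}
$$

The operators $K$ and $E$ are diagonal. Their eigenvalues are $K_k+j\Delta$ and $E_k+j\Delta$, where

$$
K_k=k-m+2^{-k}\big[B+\tfrac12(k+1)A\big],
$$

$$
E_k=k+g(V_k-V_0),\qquad V_k=2(\tfrac23)^{k+1}\big[B+\tfrac13(k+1)A\big].
$$

We have $K_0=-\Delta$, $K_1=0$, $K_2=(4-m+\Delta)/4$ and $K_3=(9-2m+\Delta)/4$. Also $K_k>k-m$. Hence $K_k\ge c_0(1+k)$ for $k\ge2$, uniformly in $\Delta$.

For the molecules, $B<2<A$ and $A+B<6$ give

$$
V_k-V_{k+1}=\tfrac29(\tfrac23)^{k+1}[3B+(k-1)A]<\tfrac23 .
$$

The largest resulting bound is $160/243$, at $k=2$. Thus $E_k\ge k/3$, and the only zero mode of $E$ is $\beta_0f_0$.

In $\mathcal N$, choose the global phase so that $u_1>0$, and let $\vartheta=\arg w_0$. Write

$$
\psi=\psi_\vartheta+\xi,\qquad \psi_\vartheta=(\sqrt A\alpha_1,\ e^{i\vartheta}\sqrt B\alpha_0),\qquad \phi=\zeta\beta_0f_0+\eta,
$$

with $\eta\perp\beta_0f_0$. Since $\mathcal G_0$ is invariant under spin rotations about $x$, we may set $\vartheta=0$ when estimating it.

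The atomic quadratic form is

$$
\mathcal K(\xi)=\langle\xi,K\xi\rangle+\tfrac12(n',n'),\qquad n'=2\,{\rm Re}\,\psi_0^\dagger\xi .
$$

It splits into sectors labelled by $q=|k+j-1|$.

**Sector $q=0$.** Let $\mathbf x=(x_A,x_B)$ be the linear changes of $|u_1|^2$ and $|w_0|^2$. Then

$$
\mathcal K=\tfrac12\mathbf x^TM\mathbf x,\qquad M=\begin{pmatrix}1/2&1/2\\1/2&1\end{pmatrix}>0 .
$$

**Sector $q=1$.** Put $Y=\sqrt A\bar u_0+\sqrt Bw_1$ and $Y'=\sqrt B\bar u_0+\sqrt Aw_1$. Then

$$
\mathcal K=\frac{\Delta(|Y'|^2-|Y|^2)}{A-B}+\tfrac12|Y|^2+\sqrt{A/2}\,{\rm Re}(\bar Yu_2)+\big(1+\tfrac{A-B}4\big)|u_2|^2 .
$$

Minimizing over $u_2$ leaves

$$
\frac{\Delta|Y'|^2}{A-B}+\frac{(A+B-4)|Y|^2}{(A-B)(4+A-B)},
$$

which is positive definite.

**Sectors $q\ge2$.** These contain only orbitals with $k\ge2$, on which $K$ is coercive.

The soft-mode density couples linearly only to the sector $q=0$. The coupling is $g|\zeta|^2\,\mathbf v\cdot\mathbf x$, with $\mathbf v=(4/9,4/3)$. Its self-energy is $(g'+g'')|\zeta|^4$.

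Since $\mathbf v^TM^{-1}\mathbf v=160/81$, the joint quadratic form in $(\xi,|\zeta|^2)$ is positive definite exactly when $U>0$. The remaining terms of $\mathcal I$ are bounded by

$$
C\big[\|\xi\|^3+|\zeta|^2\|\xi\|^2+\|\eta\|\|\phi\|(\|\xi\|+\|\phi\|^2)\big].
$$

For small $r_0$, Young's inequality therefore gives

$$
\mathcal I\ge c_0(\|\xi\|_1^2+|\zeta|^4)-C\|\eta\|^2\|\phi\|^2\quad\text{in }\mathcal N. \tag{13}
$$

### Global minimality at weak Raman coupling.

Consider any LLL state with $\mathcal G_0\le\mathcal G_*$. By the estimate leading to Eq. (11), these states are bounded uniformly in $\Delta$. All constants in this subsection are independent of $\Delta$.

Put $X_0=|u_0|^2$ and $X_1=|w_1|^2$. Equation (12) reads

$$
\mathcal G_0-\mathcal G_*=\Delta(X_1-X_0)+D .
$$

Because $g^2<g'$,

$$
D\ge c_0\Big[(\tilde n,\tilde n)+(\rho,\rho)+\sum_{k\ge2}(|u_k|^2+|w_k|^2)\Big].
$$

Let $R_{kl}=\bar u_ku_l+\bar w_kw_l$ for $k,l\in\{0,1\}$. The four functions $\bar\alpha_k\alpha_l$ are linearly independent. The part of $\psi$ with $k\ge2$ changes the density by $O(\sqrt D)$ in $L^2$. Hence

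$$
|R_{00}-B|+|R_{11}-A|+|R_{01}|\le C\sqrt D .
$$

Moreover,

$$
X_0R_{11}-X_1R_{00}=|u_0u_1|^2-|w_0w_1|^2\le|R_{01}|\,(|u_0u_1|+|w_0w_1|).
$$

It follows that $AX_0-BX_1\le C\sqrt{D(X_0+X_1)}$. Since $A-B\ge2(m-3)$,

$$
\begin{aligned}
(A+B)(X_1-X_0)&=(A-B)(X_0+X_1)-2(AX_0-BX_1)\\
&\ge c_0(X_0+X_1)-CD .
\end{aligned}
$$

Consequently

$$
0\ge\mathcal G_0-\mathcal G_*\ge(1-C\Delta)D+c_0\Delta(X_0+X_1).
$$

For $\Delta<\Delta_0=1/C$, this forces $\phi=0$ and $\psi\in\mathbb T$. By compactness, all global minimizers of $\mathcal G$ lie in the interior of $\mathcal N$ for small $\kappa$. The same then holds for $\mathcal G_\nu$ at small $\nu$.

### The energy of the soft molecular mode.

The conversion source $\Phi(\psi_\vartheta)$ has no component along $\beta_0f_0$. We can therefore define $\eta_\vartheta=E^{-1}\Phi(\psi_\vartheta)$. At $\vartheta=0$,

$$
\eta_0=(p_2\beta_2,\ p_1\beta_1,\ p_0\beta_0),\qquad p_2=\frac A{\sqrt2E_2},\qquad p_1=\frac{\sqrt{AB}}{E_1+\Delta}.
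$$

Write $\eta=\kappa\eta_\vartheta+\eta'$. Completing the square gives

$$
\mathcal G=\mathcal G_*-\kappa^2\big[\langle\eta_0,E\eta_0\rangle+\Lambda\sqrt{AB}\cos\vartheta\big]+\langle\eta',E\eta'\rangle+\mathcal I+\mathcal R, \tag{14}
$$

$$
|\mathcal R|\le C\kappa^2(\|\phi\|_1^2+\|\xi\|+\|\xi\|_1^2)+C\kappa\|\phi\|\|\xi\| .
$$

Use Eq. (13), the bound $\|\phi\|_1^2\le C(|\zeta|^2+\kappa^2+\|\eta'\|_1^2)$, and Young's inequality. For small $r_0$ and $\kappa$, the last three terms of Eq. (14) sum to at least

$$
c_0(\|\xi\|_1^2+\|\eta'\|_1^2+|\zeta|^4)-C\kappa^4 .
$$

Now compare with the trial state in which $\xi,\eta',\zeta,\vartheta$ all vanish. Every minimizer in $\mathcal N$ must satisfy

$$
\|\xi\|_1+\|\eta'\|_1=O(\kappa^2),\qquad \zeta=O(\kappa),\qquad \Lambda(1-\cos\vartheta)=O(\kappa^2). \tag{15}
$$

In particular it is interior. If $\Lambda>0$, then $\vartheta=O(\kappa)$. If $\Lambda=0$, we rotate $\vartheta$ to zero.

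Set $\xi=\kappa^2\hat\xi$, $\zeta=\kappa t$ and $\hat\phi=t\beta_0f_0+\eta_0$. Then $\mathcal I+\mathcal R=\kappa^4\mathcal F+O(\kappa^5)$, with

$$
\begin{aligned}
\mathcal F={}&\mathcal K(\hat\xi)+g(n',\hat\rho)+2\Lambda\,{\rm Re}\langle\hat\xi,\Sigma\psi_0\rangle-2\,{\rm Re}\langle\hat\phi,\Phi'(\psi_0)\hat\xi\rangle\\
&+\delta\|\hat\phi\|^2+\Lambda\langle\hat\phi,\Sigma\hat\phi\rangle+\tfrac{g'}2(\hat\rho,\hat\rho)+\tfrac{g''}2(\hat{\mathbf S},\hat{\mathbf S}).
\end{aligned}\tag{16}
$$

Here $n'$ is evaluated on $\hat\xi$, and $\hat\rho,\hat{\mathbf S}$ on $\hat\phi$. The terms linear in $\hat\xi$ act only in the sectors $q=0$ and $q=2$. There are thus three contributions to $\min_{\hat\xi}\mathcal F$.

**Direct molecular terms.** Use $(|\beta_k|^2,|\beta_l|^2)=2^{1-k-l}\binom{k+l}{k}$. Up to a constant, the second line of Eq. (16) equals

$$
\big[\delta+g'(2p_0^2+p_1^2+p_2^2)+g''(p_1^2+p_2^2-2p_0^2)\big]|t|^2+(g'+g'')|t|^4+\Lambda p_1{\rm Re}\,t .
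$$

**Atomic response in $q=0$.** The linear term is $(g|t|^2\mathbf v+\mathbf f)\cdot\mathbf x$, where

$$
f_A=-(\tfrac\Lambda2+p_1)a-\sqrt2p_2+\tfrac{2g}3\sum_{k=0}^2(k+1)(\tfrac23)^{k+1}p_k^2,
$$

$$
f_B=-(\tfrac\Lambda2+p_1)/a-2p_0+2g\sum_{k=0}^2(\tfrac23)^{k+1}p_k^2 .
$$

Since $M^{-1}\mathbf v=(-8/9,16/9)$, minimization contributes, up to a constant,

$$
-\tfrac{80}{81}g^2|t|^4-\tfrac{8g}9(2f_B-f_A)|t|^2 .
$$

**Atomic response in $q=2$.** For $\mathbf y=(\hat u_3,\hat w_2)$, the energy is $\mathbf y^\dagger H\mathbf y+2\,{\rm Re}\,\mathbf y^\dagger\mathbf j$, with

$$
H=\frac18\begin{pmatrix}16-3B&\sqrt{3AB}\\ \sqrt{3AB}&16-A-4B\end{pmatrix},
$$

$$
\mathbf j=\Lambda\begin{pmatrix}0\\ \sqrt{A/2}\end{pmatrix}+\frac{8gp_2}{27}\,\bar t\,\mathbf q,\qquad \mathbf q=\begin{pmatrix}\sqrt{A/3}\\ \sqrt B\end{pmatrix}.
$$

Minimization contributes $-\mathbf j^\dagger H^{-1}\mathbf j$. To evaluate it, use

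$$
16\det H=64-4A-28B+3B^2,\qquad (H^{-1}\mathbf q)_2=\frac{\sqrt B(16-A-3B)}{8\det H}.
$$

The three contributions sum to $\mathcal W(t)$ plus a constant, with

$$
\begin{aligned}
-\delta_0={}&g'(2p_0^2+p_1^2+p_2^2)+g''(p_1^2+p_2^2-2p_0^2)\\
&+\tfrac{8g}9\big[p_1(2/a-a)+4p_0-\sqrt2p_2\big]\\
&-\tfrac{32g^2}{243}(15p_0^2+8p_1^2+4p_2^2)-\big(\tfrac{8gp_2}{27}\big)^2\mathbf q^TH^{-1}\mathbf q .
\end{aligned}\tag{17}
$$

Finally, compare with the trial state that has $\vartheta=0$, $\eta'=0$ and optimal $(\hat\xi,t)$. Equation (14) gives $\mathcal W(t)-\min\mathcal W=O(\kappa)$. Since $U>0$, the amplitude $t$ approaches the set of minimizers of $\mathcal W$. Together with Eq. (15) and the LLL reduction, this proves Theorem 1(i) and (ii).

### The polar points.

For the profile (6), up to a common positive factor,

$$
S_1+iS_2=2b\big[\bar z(|z|^2+c)-\bar\gamma z\big],\qquad S_3=|z^2-\gamma|^2-c^2 .
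$$

The origin is polar only when $|\gamma|=c$. For $z\ne0$, the transverse spin vanishes exactly when $|z|^2=|\gamma|-c$ and $z^2/\gamma>0$. At those points $S_3$ also vanishes. There are therefore two polar points for $|\gamma|>c$ and none for $|\gamma|<c$.

Rotate so that $\gamma>c$ is real. At $z=\pm d$, the Jacobian of $(S_1,S_2)$ is ${\rm diag}(4bd^2,-4b\gamma)$, which is invertible. Each zero thus persists uniquely under a small $C^1$ perturbation.

At the perturbed zero $v_1\ne0$. The relation $\bar v_0v_1=-\bar v_1v_2$ then forces $|v_0|=|v_2|$, so the zero remains polar. Uniform convergence excludes other polar points in the disc.

The condition $|\gamma|>c$ is the same as $T>p_0$. The function

$$
2UT^2+\delta-\delta_0+\tau\Lambda-\Lambda|h|\sqrt{AB}/(2T)
$$

is strictly increasing for $T>0$. Evaluating it at $p_0$ shows that $T>p_0$ exactly when $\delta<\delta_*+\Gamma\Lambda$. This proves Theorem 1(iii).

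### The signs of $h$ and $\Gamma$ at $g=1/2$.

The inequality $h>0$ is equivalent to

$$
8A(16-A-3B)(54-\tfrac{39}2B+2A)<27(54-10B+2A)(64-4A-28B+3B^2).
$$

The ratio of the left side to the right side is a product of positive factors that increase with $A$. It suffices to check $A=6-B$.

There the right side minus the left side is $39600-33792B+8282B^2-628B^3$. This polynomial decreases on $[0,2]$ and equals $120$ at $B=2$. Hence $h>0$.

Next, $h<1/(E_1+\Delta)$ and $A>4-B$ give

$$
a\Gamma<\frac{27(2-B)}{124-43B}-\frac{2(8-3B)}{9(4-B)}=-\frac{40+26B+15B^2}{9(4-B)(124-43B)}<0 .
$$

### Proof of the charge formula.

In Cartesian spin-1 components, write $\phi=e^{i\theta}(\mathbf X+i\mathbf Y)$, with real orthogonal vectors satisfying $|\mathbf X|\ge|\mathbf Y|$. Then $\mathbf S=2\mathbf X\times\mathbf Y$.

Away from polar points, project $\phi$ onto the $+1$ eigenspace of $\mathbf s\cdot\mathbf F$ and normalize. This defines the smooth spinor

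$$
\phi_c=e^{i\theta}(\hat{\mathbf X}+i\hat{\mathbf Y})/\sqrt2 .
$$

Let $\mathcal A=-i\phi_c^\dagger d\phi_c$. Wherever $s_3>-1$, the same spinor in the Raman basis is

$$
\phi_c=e^{i\varphi}\frac{(1,\sqrt2Z,Z^2)}{1+|Z|^2},\qquad Z=\frac{s_1+is_2}{1+s_3}.
$$

Hence

$$
\mathcal A=d\varphi+\frac{s_1ds_2-s_2ds_1}{1+s_3}.
$$

Its exterior derivative is $4\pi$ times the charge density. By rotational covariance this holds at every nonpolar point.

Near a polar point $\phi\cdot\phi\ne0$, so $\theta$ and $\hat{\mathbf X}$ are smooth. The form $\mathcal A=d\theta-\hat{\mathbf Y}\cdot d\hat{\mathbf X}$ is therefore bounded, and shrinking circles contribute nothing. Stokes' theorem gives $4\pi Q^M=\oint_{\partial\mathcal D}\mathcal A$.

The field $\phi$ is a combination of $\phi_c$ and the opposite coherent state, with amplitudes of modulus $(|\mathbf X|\pm|\mathbf Y|)/\sqrt2$. On the boundary $|Z|<1$, so the $\phi_c$ term dominates the component $v_0$. Thus $v_0$ and $e^{i\varphi}$ have the same winding number, which gives the molecular formula in Eq. (8).

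For atoms, the connection of $\psi/|\psi|$ has half this curvature. The same boundary calculation gives the atomic formula.

For the parity statement, the Cartesian real and imaginary parts of $\sqrt2\phi_c$, together with $\mathbf s$, form a frame in $SO(3)$. Around a rank-two polar point, $\hat{\mathbf Y}$ turns once about the nearly constant vector $\hat{\mathbf X}$. This is the nontrivial element of $\pi_1(SO(3))=\mathbb Z_2$.

On $\partial\mathcal D$, contracting $Z$ to zero shows that the frame has class ${\rm wn}(v_0)$ modulo two. The boundary class is the sum of the classes at the polar points, which completes the proof.
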